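\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
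\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Catp}{\mathbf{Cat}^{\mathrm{perf}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Semiadditive $K$-Theory\\ Is Not Monochromatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ben-Moshe and Schlank conjectured that the $m$-semiadditive algebraic $K$-theory of a $T(n)$-local ring spectrum is the $T(n+1)$-localization of its $K$-theory. We disprove this for all $n\geq 1$ and $m\geq 1$ at every odd prime, and for $1\leq m<n$ at the prime $2$. These are exactly the cases in which the semiadditive $K$-theory of the $T(n)$-local or $K(n)$-local sphere has a nonzero $T(1)$-local part. This also gives a negative answer to their question on semiadditive redshift without roots of unity. We treat higher commutative monoids as models of a pretheory, and build a model of height one from a Lubin--Tate formal group with complex multiplication.
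\end{abstract}

\tableofcontents

\section{Introduction}

The algebraic $K$-theory of a ring spectrum of chromatic height $n$ is usually spread over all heights up to $n+1$, and one isolates the top layer by localizing. In \cite{BMS}, Ben-Moshe and Schlank proposed a construction meant to find this layer without being told its height. Fix a prime $p$. Dualizable modules over a $T(n)$-local ring spectrum $R$ admit colimits indexed by $\pi$-finite $p$-spaces. The \emph{$m$-semiadditive $K$-theory} $K^{[m]}(R)$ is a variant of $K$-theory which treats colimits over the $m$-truncated such spaces as ordinary $K$-theory treats finite sums. They made the following conjecture \cite[Conjecture 1.4]{BMS}: for every $T(n)$-local ring spectrum $R$ and every $m\geq 1$,
\begin{equation}\label{eq:conj}
K^{[m]}(R)\simeq L_{T(n+1)}K(R).
\end{equation}

There is substantial evidence for this. It is proved in \cite{BMS} for $n=0$. For algebras over the completed Johnson--Wilson spectrum $\widehat{E(n)}$ it is proved there for $m=1$, and it follows for all $m$ from the descent theorem of Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BCSY}. It is also shown in \cite{BMS} that, for $m>n$, the object $K^{[m]}(R)$ has semiadditive height at most $n+1$, and exactly $n+1$ if $R$ has height $n$ $p$-th roots of unity. Question 1.3 of \cite{BMS} asks whether this last hypothesis can be dropped.

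We show that the conjecture is false and that the answer to the question is no. Let $n\geq 1$ and $1\leq m\leq\infty$.

\begin{itemize}
\item Let $R$ be $\Sph_{T(n)}$ or $\Sph_{K(n)}$. If $p$ is odd, or if $m<n$, then $K^{[m]}(R)$ is not $T(n+1)$-local and does not have semiadditive height $>1$. See Theorem \ref{th:main} and Corollary \ref{cor:spheres}.

\item The obstruction is a nonzero map of $m$-commutative monoids from $K^{[m]}(R)$ to a $T(1)$-local spectrum. Such a map exists if and only if $p$ is odd or $m<n$. See Corollary \ref{cor:spheres}.

\item For a closed subgroup $H\subset\Z_p^\times$, the same obstruction is present for $R=\KU_p^{hH}$ if and only if $H$ is neither finite nor pro-$p$. For the $K(1)$-local sphere at an odd prime it has uncountable rank. See Section \ref{sec:height1}.
\end{itemize}

\bigskip

The object $K^{[m]}(R)$ is defined by a reflection which is hard to compute, so we map out of it instead. This reflection can be described in the language of Henry and Meadows \cite{HM}, who extended the work of Bourke and Garner \cite{BG} to $\infty$-categories. An algebraic structure is presented by a \emph{pretheory}, that is, an essentially surjective functor $\cA\to\cK$ out of a category of arities. Its models are the presheaves on $\cK$ whose restriction to $\cA$ is a nerve, and they form a reflective subcategory. This splits the construction of a model into two independent tasks: one produces a presheaf on $\cK$, and one checks a condition that involves $\cA$ alone.

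In our case $\cA$ consists of $\pi$-finite $p$-spaces, $\cK$ is their category of spans, and the models are Harpaz's higher commutative monoids \cite{Har}. We obtain a presheaf on $\cK$ formally, by applying a functor to a model with values in $\infty$-categories. We then identify its restriction to $\cA$ using a comparison functor which \emph{does not} commute with transfers. Because the condition only involves the arities, no coherence for this comparison is needed.

Here is the mechanism for $n=1$ and $p$ odd. For a finite $p$-group $G$, the ring $\KU_p^0(BG)$ becomes the ring of class functions on $G$ after extension of scalars. An Adams operation $\psi^g$ permutes the conjugacy classes. If $g\not\equiv 1$ modulo $p$, only the identity class has an orbit of $p$-power length. We keep track of $\psi^g$ as an automorphism, and find an idempotent in $K$-theory which kills all the other orbits. What remains behaves like the $K$-theory of a rational category, and so has height one. The idempotent is nonzero provided that $g$ has infinite order, because Bott periodicity then cannot identify two eigenvalues whose ratio is a nontrivial root of unity.

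\bigskip

Several ingredients come from earlier work. Yuan \cite{Yuan} constructed a model of height one on the $p$-complete sphere by applying $K$-theory to an explicit presheaf of categories, and we follow him in that strategy; his example has been extended by Subramanian \cite{Sub}. Those models rest on the Segal conjecture, which plays no role here. Our main input is the character theory of Hopkins, Kuhn and Ravenel \cite{HKR}, extended to $\pi$-finite spaces by Lurie \cite{Ell3}; see \cite{Rag} for recent work on characters in the semiadditive setting. The splitting in Proposition \ref{prop:splitting} is modelled on Lurie's description of tempered local systems, though we prove directly the part we need. Discarding orbits by an idempotent is the idea behind the localization theorems of Segal \cite{Seg} and Thomason \cite{Tho}. Finally, Lemma \ref{lem:fixedchar} is an easy case of Glauberman's character correspondence.

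\section{Notation and preliminaries}

We use the language of \cite{HTT}. Commutative algebra means $E_\infty$-algebra, and $\map$ denotes a mapping spectrum. A space is \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite $p$-groups. For $1\leq m\leq\infty$ we write $\cA_m$ for the $\infty$-category of $m$-truncated $p$-finite spaces.

As in \cite{BMS}, an $\infty$-category is called \emph{$m$-semiadditive} if every $A\in\cA_m$ is ambidextrous for it in the sense of \cite{HL}. Each such $A$ then has a \emph{cardinality} $|A|$, which is a natural endomorphism of the identity functor. An object $X$ has \emph{height $\leq k$} if $|B^kC_p|$ is invertible on $X$. It has \emph{height $>k$} if $\Map(Y,X)$ is contractible for all $Y$ of height $\leq k$, and \emph{height $k$} if it has height $\leq k$ and $>k-1$. Height $>k$ implies height $>k-1$. The $\infty$-categories $\Sp_{T(k)}$ and $\Sp_{K(k)}$ are $\infty$-semiadditive and their objects have height $k$. For all this see \cite{CSY1,CSY2}. Recall also that $\Sp_{T(1)}=\Sp_{K(1)}$.

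\begin{lemma}\label{lem:c}
Write $c=|BC_p|$.
\begin{enumerate}
\item If $X$ is an object of height $>1$ in a stable $m$-semiadditive $\infty$-category, then $1-c$ is invertible on $X$.
\item On a $K(1)$-local spectrum, $1-c$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the fibre of $1-c$ on $X$. It has height $>1$. By naturality $(1-c)^2$ is null on $Y$, so $c$ is invertible on $Y$. Hence $\Map(Y,Y)$ is contractible and $Y=0$.

On $\Sp_{K(1)}$, the map $c$ is multiplication by an element of $\pi_0\Sph_{K(1)}$, whose image in $\pi_0\KU_p$ is $1$ by \cite[Lemma 5.3.3]{CSY1}. The kernel of $\pi_0\Sph_{K(1)}\to\pi_0\KU_p$ is nilpotent.
\end{proof}

We write $\Catp$ for the symmetric monoidal $\infty$-category of small idempotent complete stable $\infty$-categories, and $K$ for connective $K$-theory localized at $p$. The functor $K$ is lax symmetric monoidal and preserves finite products. By Suslin's theorem \cite{Sus}, $\pi_0L_{K(1)}K(k)=\Z_p$ for an algebraically closed field $k$ of characteristic zero. The next result is the height zero case of the descent theorems of \cite{CMNN} (for classifying spaces of groups) and \cite{BCSY} (in general).

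\begin{theorem}\label{th:descent}
Let $\cD\in\Catp$ have rational mapping spectra, and let $A$ be $p$-finite. Then the natural map
\[ L_{K(1)}K(\Fun(A,\cD))\to \big(L_{K(1)}K(\cD)\big)^A \]
is an equivalence.
\end{theorem}

From now on we fix $n\geq 1$. Let $T_r=B(\Z/p^r)^n$. These spaces form a tower on which $\mathrm{GL}_n(\Z_p)$ acts. For $A$ a $p$-finite space we set
\[ \cL A=\colim_r\Map(T_r,A)\simeq\Map((S^1)^n,A),\qquad h(A)=\pi_0\cL A. \]
The space $\cL A$ is again $p$-finite, and $h$ preserves finite products and coproducts.

\begin{theorem}\label{th:HKR}
Let $E$ be a Lubin--Tate spectrum of height $n$, and $E_0=\pi_0E$.
\begin{enumerate}
\item There is an $E_0[1/p]$-algebra $C_0$, which is a filtered union of faithfully flat finite \'etale algebras, and an isomorphism of graded algebras
\[ C_0\otimes_{E_0}E^*(A)\cong (C_0\otimes_{E_0}E^*)^{h(A)}, \]
natural in the $p$-finite space $A$.
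\item In $K(n)$-local $E$-modules, $|A|\in E_0$ is the homotopy cardinality of $\cL A$. In particular it is a positive rational number if $A$ is nonempty.
\item The dualizable $K(n)$-local $E$-modules are the perfect $E$-modules.
\end{enumerate}
\end{theorem}

The first point is \cite[Theorem C]{HKR} for classifying spaces of groups and is in \cite[Section 4.8]{Ell3} in general. For the second see \cite[Section 2.2]{CSY2}, and for the third \cite[Proposition 10.11]{Mat}.

We also need two facts about finite groups \cite[Theorem 6.32 and Lemma 13.8]{Isa}. \emph{Brauer's permutation lemma} says that an automorphism of a finite group fixes as many irreducible characters as conjugacy classes. \emph{Glauberman's lemma} says that if a group of order prime to $p$ acts on a finite $p$-group $\Gamma$, and compatibly on a transitive $\Gamma$-set, then it has a fixed point in that set.

An action of $\Z$ on an object of an $\infty$-category is the same thing as an automorphism of that object. We always denote the generator by $\sigma$.

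\section{Semiadditive $K$-theory and the pretheory of spans}

Let $\cK_m$ be the $\infty$-category of spans in $\cA_m$. The subcategory $\cA_m$ of spaces is dense, since it contains the point, and $\cA_m\to\cK_m$ is essentially surjective. So this functor is a pretheory in the sense of \cite{HM}.

\begin{definition}\label{def:model}
For a presentable $\infty$-category $\cV$, the $\infty$-category of \emph{models} of $\cK_m$ in $\cV$ is the pullback
\[
\begin{tikzcd}
\Mod_\cV(\cK_m) \ar[r] \ar[d] \ar[dr,phantom,"\lrcorner" very near start] & \Fun(\cK_m^{op},\cV) \ar[d] \\
\cV \ar[r] & \Fun(\cA_m^{op},\cV),
\end{tikzcd}
\]
where the bottom arrow is the fully faithful functor $X\mapsto(A\mapsto X^A)$.
\end{definition}

Thus a presheaf $Z$ on $\cK_m$ is a model if and only if the maps $Z(A)\to Z(\pt)^A$, given by restriction to the points of $A$, are equivalences. For spaces this is \cite[Definition 5.1]{HM}. The models are the $p$-typical $m$-commutative monoids of \cite{Har,BMS}.

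\begin{proposition}\label{prop:reflective}
$\Mod_\cV(\cK_m)$ is a reflective full subcategory of $\Fun(\cK_m^{op},\cV)$.
\end{proposition}

\begin{proof}
We argue as in \cite[Proposition 5.2]{HM}. The bottom and right arrows of the square are right adjoints between presentable $\infty$-categories, so the top arrow is one as well by \cite[Theorem 5.5.3.18]{HTT}. It is fully faithful because the bottom arrow is.
\end{proof}

Let $\Cat_m$ be the presentably symmetric monoidal $\infty$-category of small $\infty$-categories with $\cA_m$-indexed colimits. The following results are due to Harpaz \cite[Section 5]{Har}. See also \cite[Section 5.3]{CSY2}, and \cite[Sections 4 and 5]{BMS} or \cite[Section 2]{Yuan} for the $p$-typical form.

\begin{theorem}\label{th:Harpaz}
\begin{enumerate}
\item If $\cV$ is presentable and $m$-semiadditive, then $\Mod_\cV(\cK_m)\to\cV$ is an equivalence. We write $\underline X$ for the model attached to $X\in\cV$. The span $\pt\leftarrow A\to\pt$ acts on $X$ as $|A|$.
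\item For every presentable $\cV$, the $\infty$-category $\Mod_\cV(\cK_m)$ is $m$-semiadditive, and its cardinalities are again given by these spans.
\item $\Cat_m$ is $m$-semiadditive, as is every module over it in presentable $\infty$-categories. For $\cC\in\Cat_m$ one has $\underline\cC(A)=\Fun(A,\cC)$, and a span acts by restriction followed by left Kan extension.
\end{enumerate}
\end{theorem}

By the first point, $X\mapsto\underline X$ commutes with limit preserving functors between presentable $m$-semiadditive $\infty$-categories. It also identifies $\Sp_{T(k)}$ with the full subcategory of $\Mod_{\Sp_{(p)}}(\cK_m)$ of models whose value at the point is $T(k)$-local. We write
\[ \Lambda_k:\Mod_{\Sp_{(p)}}(\cK_m)\to\Sp_{T(k)} \]
for the left adjoint of this inclusion, and call $\Lambda_kX$ the \emph{$T(k)$-local part} of $X$. It should not be confused with the localization of the spectrum $X(\pt)$.

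\begin{definition}
Let $R$ be a commutative algebra in $\Sp_{T(n)}$, and let $\cC_R$ be the $\infty$-category of dualizable $T(n)$-local $R$-modules. It is closed under $p$-finite colimits \cite[Section 2]{BMS}. The \emph{$m$-semiadditive $K$-theory} $K^{[m]}(R)$ is the reflection into $\Mod_{\Sp_{(p)}}(\cK_m)$ of the presheaf
\[ K\circ\underline{\cC_R}:A\mapsto K(\Fun(A,\cC_R)). \]
\end{definition}

This is one of the two equivalent definitions given in \cite[Section 6]{BMS}.

\begin{lemma}\label{lem:criterion}
Suppose that $Z$ is a model of $\cK_m$ in $K(1)$-local spectra, and that $K\circ\underline{\cC_R}\to Z$ is a map of presheaves which is nonzero on $\pi_0$ at the point. Then $\Lambda_1K^{[m]}(R)\neq0$, the object $K^{[m]}(R)$ does not have height $>1$, and its underlying spectrum is not $T(k)$-local for any $k\geq2$.
\end{lemma}

\begin{proof}
Let $X=K^{[m]}(R)$. The given map factors through a map of models $f:X\to Z$, which is nonzero on $\pi_0$ at the point. This gives the first claim. The map $f$ commutes with $1-|BC_p|$, which is nilpotent on $Z(\pt)$ by Lemma \ref{lem:c}. So $1-|BC_p|$ is not invertible on $X(\pt)$, and $X$ does not have height $>1$, by the same lemma. If $X(\pt)$ were $T(k)$-local with $k\geq 2$, then $X$ would be the model attached to an object of $\Sp_{T(k)}$. This object would have height $>1$, which gives the same contradiction.
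\end{proof}

\section{Characters at a point with complex multiplication}

Let $q=p^n$, let $\cO=W(\F_q)$ and $F=\cO[1/p]$, and fix an algebraic closure $\Fb$ of $F$. Let $\G$ be the Lubin--Tate formal group over $\cO$ with $[p](x)=px+x^q$. By \cite{LT}, each $a\in\cO$ acts on $\G$ by an endomorphism $[a](x)=ax+\cdots$, and $\G[p](\Fb)$ is free of rank one over $\cO/p=\F_q$.

The reduction of $\G$ modulo $p$ has height $n$. Let $E$ be its Lubin--Tate spectrum, so that
\[ \pi_*E=\cO[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad |u|=2. \]
The group $\cO^\times$ acts on the commutative algebra $E$ by the Goerss--Hopkins--Miller theorem \cite{GH}.

\begin{definition}
An element $g\in\cO^\times$ is \emph{$m$-admissible} if it is not a root of unity, and if multiplication by its reduction $\bar g$ on the $\F_p$-vector space $\F_q$ fixes no nonzero vector of $\bigwedge^j_{\F_p}\F_q$ for any $1\leq j\leq m$.
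\end{definition}

\begin{lemma}\label{lem:admissible}
If $p$ is odd or $m<n$, then an $m$-admissible element exists.
\end{lemma}

\begin{proof}
Take $g=(1+p)\omega$, where $\omega$ is a root of unity of order $q-1$. The eigenvalues of $\bar g$ on $\bigwedge^j\F_q$ are the elements $\bar g^{\,e}$, where $e=\sum_{i\in I}p^i$ and $I\subset\{0,\dots,n-1\}$ has $j$ elements. For $j\geq1$ we have $0<e\leq(q-1)/(p-1)$. Hence $e<q-1$ unless $p=2$ and $j=n$.
\end{proof}

In the rest of this section and in the next one we fix an $m$-admissible element $g$. We let $\Z$ act on $E$ through $g$, and we write $d$ for the order of $\bar g$, which is prime to $p$.

Let $\varphi:E_0\to\cO$ classify the deformation $\G$. Since $g$ acts on $\G$ itself, we have $\varphi\sigma=\varphi$. Moreover $\sigma$ acts on the cotangent line $\cO\otimes_{E_0}\pi_2E$ of $\G$ by a scalar $\lambda=g^{\pm1}$, and on
\[ \operatorname{Spec}\big(\Fb\otimes_{E_0}E^0(BC_p)\big)=\G[p](\Fb)\cong\F_q \]
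by $\bar g^{\pm1}$. The signs depend on conventions and will not matter.

\begin{proposition}\label{prop:B}
There is a commutative algebra $B$ with an action of $\Z$, together with equivariant maps of commutative algebras $E\to B$ and $\Fb\to B$, where $\Z$ acts trivially on $\Fb$, such that
\[ \pi_*B=\Fb[u^{\pm1}],\qquad\sigma(u)=\lambda u, \]
and such that $E\to B$ induces $\varphi$ on $\pi_0$.
\end{proposition}

\begin{proof}
The elements $x_i=u_i-\varphi(u_i)$ form a regular sequence and a minimal system of generators of $\ker\varphi$. The $\sigma(x_i)$ form another minimal system of generators. As $E_0$ is local, $\sigma(x_i)=\sum_j a_{ij}x_j$ for an invertible matrix $(a_{ij})$. This matrix defines a semilinear automorphism of the free module $V=E[1/p]^{n-1}$, and the map $x:V\to E[1/p]$ given by the $x_i$ commutes with $\sigma$ up to homotopy. A choice of homotopy makes $x$ equivariant.

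Let $B_0$ be the pushout of commutative algebras with $\Z$-action
\[ B_0=E[1/p]\otimes_{\mathrm{Sym}_{E[1/p]}(V)}E[1/p], \]
along the maps induced by $x$ and by $0$. Since $E[1/p]$ is rational, $\pi_*\mathrm{Sym}_{E[1/p]}(V)$ is a polynomial ring over $\pi_*E[1/p]$. So the module $B_0$ is the Koszul complex $E[1/p]/(x_1,\dots,x_{n-1})$, and $\pi_*B_0=F[u^{\pm1}]$. The action is trivial on $F$, and $\sigma(u)=\lambda u$.

As $\lambda$ is not a root of unity, $\sigma-1$ is invertible on $\pi_iB_0$ for $i\neq0$. Hence the connective cover of $B_0^{h\Z}$ is the discrete ring $F$. This gives an equivariant map $F\to B_0$, and we set $B=\Fb\otimes_FB_0$.
\end{proof}

\begin{construction}\label{con:char}
Let $A$ be $p$-finite. By Theorem \ref{th:HKR} and faithful flatness, $E^*(A)[1/p]$ is even, and it is finitely generated projective over $E^*[1/p]$. So $\pi_*(B\otimes_EE^A)=\Fb\otimes_{E_0}\pi_*E^A$. We choose an extension $C_0\to\Fb$ of $\varphi$, and obtain an isomorphism of algebras
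\begin{equation}\label{eq:char}
\pi_*(B\otimes_EE^A)\cong\Fb^{\,h(A)}[u^{\pm1}],
\end{equation}
natural in $A$. In degree zero, $\sigma$ acts on the left by a natural automorphism of $\Fb$-algebras. Hence there is a unique natural action of $\Z$ on $h(A)$ which makes \eqref{eq:char} equivariant.

On the homotopy category of $p$-finite spaces, $h$ is the colimit of the functors corepresented by the $T_r$. By the Yoneda lemma its endomorphisms form the set $\lim_rh(T_r)=M_n(\Z_p)$. So $\sigma$ acts on $h$ through an element $\gamma\in\mathrm{GL}_n(\Z_p)$. Taking $A=BC_p$, we find that $\gamma$ acts on
\[ h(BC_p)=\colim_rH^1(T_r;\F_p)\cong\G[p](\Fb)\cong\F_q \]
by $\bar g^{\pm1}$. This identification is additive, since both group laws come from the multiplication of $BC_p$.

In particular $\gamma$ has order $d$ modulo $p$. The closure of $\gamma^\Z$ is therefore a product $\mu\times U$, where $U$ is pro-$p$ and $\mu$ is cyclic of order $d$, with the same image as $\gamma^\Z$ in $\mathrm{GL}_n(\F_p)$.
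\end{construction}

\begin{remark}\label{rk:orbits}
Suppose $\mu\times U$ acts continuously on a finite set. The orbits of $\gamma$ are those of $\mu\times U$, and each is a union of $\mu$-orbits of equal size. So if an element is not fixed by $\mu$, the length of its $\gamma$-orbit is divisible by a prime factor of $d$.
\end{remark}

\begin{lemma}\label{lem:fixed}
If $A\in\cA_m$ is connected, the class of the constant maps is the only element of $h(A)$ fixed by $\mu$.
\end{lemma}

\begin{proof}
Let $X$ be a component of $\cL A$ which is stable under $\mu$. The map $X_{h\mu}\to B\mu$ has a section. Indeed, it has one on fundamental groups by the Schur--Zassenhaus theorem, and the higher obstructions lie in the positive degree cohomology of $\mu$ with coefficients in $p$-groups. So $X$ meets the image of $(\cL A)^{h\mu}$, and it is enough to show that this last space is connected.

Limits over $B\mu$ commute with filtered colimits of uniformly truncated spaces. Hence $(\cL A)^{h\mu}$ is the space
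\[ M(A)=\colim_r\Map((T_r)_{h\mu},A). \]
For $1\leq j\leq m$, admissibility gives
\[ \pi_0M(B^jC_p)=\Big(\colim_rH^j(T_r;\F_p)\Big)^\mu=\Big({\textstyle\bigwedge^j_{\F_p}}\F_q\Big)^\mu=0. \]
The map $A\to\pt$ is a finite composite of maps between connected spaces whose fibres are of the form $B^jC_p$ with $1\leq j\leq m$. Since $M$ preserves fibre sequences, $M(A)$ is connected by induction.
\end{proof}

For a pointed connected $A\in\cA_m$, the set $\Gamma=h(\Omega A)$ is a finite $p$-group on which $\mu\times U$ acts by automorphisms. Put $G=\pi_1A$. The map $\Omega A\to G$ induces an invariant surjection $\Gamma\to G$, and the constant maps give a section of it. We use the surjection to view the set $\Irr(G)$ of irreducible characters over $\Fb$ as a subset of $\Irr(\Gamma)$.

\begin{lemma}\label{lem:fixedchar}
The elements of $\Irr(\Gamma)$ fixed by $\mu$ are exactly those of $\Irr(G)$.
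\end{lemma}

\begin{proof}
Lemma \ref{lem:fixed}, applied to each component of $\Omega A$, shows that $\Gamma^\mu$ is the subgroup $G$ of constant maps. By Glauberman's lemma, each $\mu$-stable conjugacy class of $\Gamma$ meets this subgroup. So there are at most $|\Irr(G)|$ such classes. By Brauer's permutation lemma, applied to a generator of $\mu$, there are at most $|\Irr(G)|$ fixed characters. The elements of $\Irr(G)$ are fixed, so there are no others.
\end{proof}

\section{A model of height one}

Let $\cD=\Perf(B)^{h\Z}$ be the $\infty$-category of perfect $B$-modules with a semilinear automorphism. The map $\Fb\to B$ gives a symmetric monoidal functor $\Fun(B\Z,\Perf(\Fb))\to\cD$. For $\alpha\in\Fb^\times$, we write $B(\alpha)\in\cD$ for the image of the line on which $\sigma$ acts by $\alpha$. We have $B(\alpha)\otimes B(\beta)\simeq B(\alpha\beta)$, so the element
\[ \varepsilon=\prod_{\substack{\ell\mid d\\ \ell\text{ prime}}}\Big(1-\frac1\ell\sum_{\zeta^\ell=1}[B(\zeta)]\Big)\in\pi_0K(\cD) \]
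is idempotent.

\begin{definition}
An \emph{equivariant $B$-linear category} is a module $\cN$ over $\Perf(B)$ in $\Fun(B\Z,\Catp)$. The spectrum $K(\cN^{h\Z})$ is then a $K(\cD)$-module, functorially in $\cN$. We write
\[ \Phi(\cN)=\varepsilon\,L_{K(1)}K(\cN^{h\Z}) \]
for the summand of its $K(1)$-localization cut out by $\varepsilon$.
\end{definition}

The functor $\Phi$ preserves finite products. The next two lemmas describe what it kills and what it keeps.

\begin{lemma}\label{lem:vanishing}
Let $\cN$ be an equivariant $B$-linear category which is the product of full stable subcategories $\cN_i$, for $i\in\Z/k$, with $\sigma(\cN_i)=\cN_{i+1}$. If $k$ is divisible by a prime factor $\ell$ of $d$, then $\Phi(\cN)=0$.
\end{lemma}

\begin{proof}
The projection $\cN\to\cN_0$ is $\Fb$-linear and equivariant for the subgroup $k\Z$, and it exhibits $\cN$ as coinduced from that subgroup. So $\cN^{h\Z}\simeq\cN_0^{h(k\Z)}$, and $\Fun(B\Z,\Perf(\Fb))$ acts on this category through restriction to $k\Z$. If $\zeta^\ell=1$, the line on which $\sigma$ acts by $\zeta$ has trivial restriction. Hence $[B(\zeta)]$ acts as the identity on $K(\cN^{h\Z})$, and the factor of $\varepsilon$ indexed by $\ell$ acts as zero.
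\end{proof}

\begin{lemma}\label{lem:nonzero}
For each $\alpha\in\Fb^\times$ there is a $\Z_p$-linear map $w_\alpha:\pi_0L_{K(1)}K(\cD)\to\Z_p$ such that $w_\alpha[B(\beta)]$ is $1$ if $\beta\in\alpha\lambda^\Z$ and $0$ otherwise. Moreover
\[ w_\alpha\big(\varepsilon[B(\alpha)]\big)=\prod_{\ell\mid d}\Big(1-\frac1\ell\Big)\neq0. \]
In particular $\varepsilon$ is nonzero in $\pi_0\Phi(\Perf(B))$.
\end{lemma}

\begin{proof}
An object $X$ of $\cD$ is in particular a module over $\Fb[\sigma^{\pm1}]$. Let $W_\alpha(X)$ be its localization at the maximal ideal $(\sigma-\alpha)$. Each $\pi_iX$ is finite dimensional over $\Fb$, so $\pi_iW_\alpha(X)$ is the generalized $\alpha$-eigenspace of $\sigma$ on $\pi_iX$.

The eigenvalues of $\sigma$ on $\pi_{i+2j}X$ are $\lambda^j$ times those on $\pi_iX$. As $\lambda$ has infinite order, $\alpha$ occurs in only finitely many degrees. Therefore $W_\alpha$ is an exact functor $\cD\to\Perf(\Fb)$. Let $w_\alpha$ be the induced map to $\pi_0L_{K(1)}K(\Fb)=\Z_p$. It sends $[X]$ to the Euler characteristic of $W_\alpha(X)$, which gives the values on the $[B(\beta)]$.

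Finally, $\varepsilon$ is a linear combination of classes $[B(\zeta)]$ with $\zeta$ a root of unity, and the coefficient of $[B(1)]$ is $\prod_\ell(1-1/\ell)$. The only root of unity in $\lambda^\Z$ is $1$, and the formula follows.
\end{proof}

\begin{construction}\label{con:Z}
Let $\cP=\Perf(E)$. By Theorem \ref{th:HKR} it is the $\infty$-category of dualizable $K(n)$-local $E$-modules. So it has $p$-finite colimits, computed $K(n)$-locally, and it is a commutative algebra in $\Fun(B\Z,\Cat_m)$. Let $\cM$ be the $\infty$-category of modules over this algebra. It is presentable and is a module over $\Cat_m$. Theorem \ref{th:Harpaz} therefore provides a model
\[ \underline\cP:\cK_m^{op}\to\cM,\qquad A\mapsto\Fun(A,\cP). \]
Its values are stable and idempotent complete, and both the spans and $\cP$ act on them by exact functors. We may thus regard $\underline\cP$ as a presheaf of $\cP$-modules in $\Fun(B\Z,\Catp)$. Extending scalars there, we get a presheaf of equivariant $B$-linear categories on $\cK_m$, and from it a presheaf of $K(1)$-local spectra:
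\[ \cN(A)=\Perf(B)\otimes_\cP\Fun(A,\cP),\qquad Z(A)=\Phi(\cN(A)). \]
\end{construction}

We write $\bar X\in\cN(A)$ for the image of $X\in\Fun(A,\cP)$. These objects generate $\cN(A)$ as a thick subcategory, and
\[ \map(\bar X,\bar Y)\simeq B\otimes_E\map(X,Y). \]
Restriction to the points of $A$ gives an equivariant $B$-linear functor
\[ \rho_A:\cN(A)\to\cN(\pt)^A=\Fun(A,\Perf(B)), \]
which sends $\bar X$ to $B\otimes_EX$. It is not an equivalence in general, so $\cN$ is not a model. We now show that $\Phi$ does not see the difference.

\begin{proposition}\label{prop:splitting}
Let $A\in\cA_m$ be connected. There is a finite $\Z$-set $S$ and a decomposition into full stable subcategories
\[ \cN(A)=\cN'\times\prod_{s\in S}\cN_s \]
such that:
\begin{enumerate}
\item $\sigma(\cN')=\cN'$ and $\sigma(\cN_s)=\cN_{\sigma s}$;
\item the length of each orbit in $S$ is divisible by a prime factor of $d$;
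\item $\rho_A$ restricts to an equivalence $\cN'\to\Fun(A,\Perf(B))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a point $a:\pt\to A$, and let $\Gamma=h(\Omega A)$ and $G=\pi_1A$.

\emph{Step 1: splitting along $h(A)$.} The category $\cN(A)$ is symmetric monoidal, and $\sigma$ acts on it by a symmetric monoidal functor. The endomorphism ring of its unit $\mathbf 1$ is $B\otimes_EE^A$. The primitive idempotents $e_s$ of the ring \eqref{eq:char} give a decomposition
\[ \cN(A)=\prod_{s\in h(A)}\cN_s,\qquad\sigma(\cN_s)=\cN_{\sigma s}. \]
Let $*\in h(A)$ be the constant class. By naturality of \eqref{eq:char}, restriction along $a$ is evaluation at $*$. So the functor $Y\mapsto\rho_A(Y)(a)$ vanishes on $\cN_s$ for $s\neq *$.

\emph{Step 2: a generator of $\cN_*$.} Let $Q=a_!E\in\Fun(A,\cP)$, where $a_!$ is left Kan extension. The unit $E\to Q(a)$ induces a natural map
\begin{equation}\label{eq:corep}
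\map(\bar Q,Y)\to\rho_A(Y)(a).
\end{equation}
It is an equivalence for $Y=\bar X$ by adjunction, and hence for all $Y\in\cN(A)$. By Step 1, it follows that $\bar Q\in\cN_*$.

By ambidexterity, $Q$ is also the right Kan extension $a_*E$. The unit and counit therefore give a composite $\mathbf 1\to Q\to\mathbf 1$ in $\Fun(A,\cP)$, which is an element of $E^0(A)$. Norm maps are compatible with base change \cite{HL}, so its restriction along $a$ is $|\Omega A|$. This is a positive rational number by Theorem \ref{th:HKR}. Thus the component of this element at $*$ is invertible, and $e_*\mathbf 1$ is a retract of $\bar Q$.

For any $X\in\Fun(A,\cP)$, the object $e_*\bar X$ is then a retract of the image of $X\otimes Q\simeq a_!(X(a))$. As $X(a)$ is a perfect $E$-module, this image lies in the thick subcategory generated by $\bar Q$. We conclude that $\bar Q$ generates $\cN_*$.

\emph{Step 3: splitting along $\Irr(\Gamma)$.} The ring $\End(Q)$ is the $K(n)$-local group algebra $E[\Omega A]$, where we identify a group with its opposite by inversion. As an $E$-module it is dual to $E^{\Omega A}$. The isomorphism \eqref{eq:char} is natural and multiplicative, so it is compatible with products of spaces and with the multiplication of $\Omega A$. Dualizing it, we obtain an isomorphism of rings
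\[ \pi_*\End(\bar Q)\cong\Fb[\Gamma][u^{\pm1}]. \]
A point of $\Omega A$ corresponds to the constant map at that point, which is an element of $G\subset\Gamma$. As $a_!$ is equivariant, $\bar Q$ is a fixed object for $\Z$, and $\sigma$ acts on $\Fb[\Gamma]$ through its action on $\Gamma$.

For $\chi\in\Irr(\Gamma)$ let $e_\chi\in\Fb[\Gamma]$ be the corresponding central idempotent, and let $\cN_\chi$ be the thick subcategory generated by $e_\chi\bar Q$. The spectrum $\map(e_\chi\bar Q,e_{\chi'}\bar Q)$ vanishes for $\chi\neq\chi'$. Hence
\[ \cN_*=\prod_{\chi\in\Irr(\Gamma)}\cN_\chi,\qquad\sigma(\cN_\chi)=\cN_{\sigma\chi}. \]
We set
\[ \cN'=\prod_{\chi\in\Irr(G)}\cN_\chi,\qquad S=\big(h(A)\setminus\{*\}\big)\sqcup\big(\Irr(\Gamma)\setminus\Irr(G)\big). \]
The first claim holds by construction. By Lemmas \ref{lem:fixed} and \ref{lem:fixedchar}, $\mu$ has no fixed point in $S$, so the second claim follows from Remark \ref{rk:orbits}.

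\emph{Step 4: the factor $\cN'$.} Since $B$ is rational, $B[\Omega A]\to B[G]$ is an equivalence. So $\Fun(A,\Perf(B))$ is the $\infty$-category of $B[G]$-modules which are perfect over $B$. By Maschke's theorem it is generated, as a thick subcategory, by the free module $B[G]$.

Let $e=\sum_{\chi\in\Irr(G)}e_\chi$. This is the averaging idempotent of the kernel of $\Gamma\to G$, and $e\bar Q$ generates $\cN'$. By \eqref{eq:corep},
\[ \pi_*\rho_A(e\bar Q)(a)\cong e\Fb[\Gamma][u^{\pm1}], \]
and $G$ acts by multiplication through the section $G\subset\Gamma$. This module is free over $\Fb[G][u^{\pm 1}]$ on the element $e$. That element thus defines an equivalence $B[G]\simeq\rho_A(e\bar Q)$. For $Y\in\cN'$, the composite
\[ \map(e\bar Q,Y)\to\map(\rho_A(e\bar Q),\rho_AY)\simeq\rho_A(Y)(a)\simeq\map(\bar Q,Y) \]
is precomposition with the projection $\bar Q\to e\bar Q$. It is an equivalence, because $(1-e)\bar Q$ is orthogonal to $\cN'$. So $\rho_A$ is fully faithful on $\cN'$. Its image is thick and contains $B[G]$, which proves the third claim.
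\end{proof}

\begin{theorem}\label{th:model}
The presheaf $Z$ is a model of $\cK_m$ in $K(1)$-local spectra.
\end{theorem}

\begin{proof}
By Definition \ref{def:model} we only have to show that $Z(A)\to Z(\pt)^A$ is an equivalence. Both sides send finite disjoint unions to products, so we may assume that $A$ is connected. The map factors as
\[ \Phi(\cN(A))\xrightarrow{\Phi(\rho_A)}\Phi\big(\Fun(A,\Perf(B))\big)\to\Phi(\Perf(B))^A. \]
Group the factors $\cN_s$ of Proposition \ref{prop:splitting} by orbits. Lemma \ref{lem:vanishing} then shows that $\Phi(\cN')\to\Phi(\cN(A))$ is an equivalence. Its composite with $\Phi(\rho_A)$ is an equivalence by the third claim of that proposition. Hence $\Phi(\rho_A)$ is an equivalence.

We have $\Fun(A,\Perf(B))^{h\Z}\simeq\Fun(A,\cD)$, and $\cD$ has rational mapping spectra. So the second map is the summand cut out by $\varepsilon$ of the equivalence in Theorem \ref{th:descent}.
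\end{proof}

\section{General consequences for semiadditive $K$-theory}

\begin{theorem}\label{th:main}
Let $n\geq1$ and $1\leq m\leq\infty$, and let $\Z$ act on $E$ through an $m$-admissible element. Let $R$ be a $T(n)$-local commutative algebra which admits a map of commutative algebras to $E^{h\Z}$. Then:
\begin{enumerate}
\item $\Lambda_1K^{[m]}(R)\neq0$;
\item $K^{[m]}(R)$ does not have height $>1$;
\item the underlying spectrum of $K^{[m]}(R)$ is not $T(k)$-local for any $k\geq2$. In particular \eqref{eq:conj} fails for $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $X\mapsto L_{K(n)}(E\otimes_RX)$ is symmetric monoidal, preserves colimits, and is equivariant for the trivial action on $R$-modules. It gives an exact functor $\cC_R\to\cP^{h\Z}$ which is a morphism of $\Cat_m$.

The functor $(-)^{h\Z}:\cM\to\Cat_m$ preserves limits. So it carries the model $\underline\cP$ of Construction \ref{con:Z} to the model attached to $\cP^{h\Z}$. We obtain maps
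\[ K(\Fun(A,\cC_R))\to K(\Fun(A,\cP)^{h\Z})\to K(\cN(A)^{h\Z})\to Z(A), \]
all natural in $A\in\cK_m^{op}$. At the point, the composite sends $[R]$ to $\varepsilon$, which is nonzero by Lemma \ref{lem:nonzero}. By Theorem \ref{th:model}, we can apply Lemma \ref{lem:criterion}.
\end{proof}

In the other direction we have the following criterion. It is a variant of the argument used in \cite{BMS} for rings with roots of unity.

\begin{proposition}\label{prop:converse}
Let $R$ be a $T(n)$-local commutative algebra. Suppose that, for some $1\leq j\leq m$, the class of $R[B^jC_p]$ in $\pi_0K(\cC_R)$ is $p$. Then $\Lambda_1K^{[m]}(R)=0$.
\end{proposition}

\begin{proof}
The spans $A\leftarrow A\times B^jC_p\to A$ define a natural endomorphism $c_j$ of every presheaf on $\cK_m$. On $X=K\circ\underline{\cC_R}$ it is induced by tensoring with $R[B^jC_p]$. So $c_j-p$ is zero on the homotopy groups of each $X(A)$, and the telescope $X[(c_j-p)^{-1}]$ vanishes.

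Let $Y$ be a model in $K(1)$-local spectra. Then $c_j=|B^jC_p|$ is invertible on $Y$. As $Y$ is $p$-complete, $c_j-p$ is invertible on $Y$ as well. Hence $\map(X,Y)\simeq\map(X[(c_j-p)^{-1}],Y)=0$.
\end{proof}

We recall from \cite{CSY3} that there is a splitting of commutative algebras
\[ \Sph_{T(n)}[B^nC_p]\simeq\Sph_{T(n)}\times\Sph_{T(n)}[\omega_p], \]
where the cyclotomic extension $\Sph_{T(n)}[\omega_p]$ is Galois with group $\F_p^\times$. One says that $R$ \emph{has $p$-th roots of unity} if this extension splits over $R$. In that case $R[B^nC_p]$ is free of rank $p$.

\begin{corollary}\label{cor:spheres}
Let $R$ be $\Sph_{T(n)}$ or $\Sph_{K(n)}$, with $n\geq1$, and let $1\leq m\leq\infty$. Then $\Lambda_1K^{[m]}(R)\neq0$ if and only if $p$ is odd or $m<n$. In these cases all the conclusions of Theorem \ref{th:main} hold for $R$.
\end{corollary}

\begin{proof}
If $p$ is odd or $m<n$, we apply Lemma \ref{lem:admissible} and Theorem \ref{th:main} to the unit map $R\to E^{h\Z}$. If $p=2$, the group $\F_p^\times$ is trivial, so $R$ has $p$-th roots of unity. When moreover $m\geq n$, Proposition \ref{prop:converse} applies with $j=n$.
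\end{proof}

This disproves Conjecture 1.4 of \cite{BMS}. Taking $p$ odd and $m>n$, it also answers Question 1.3 of \cite{BMS} in the negative. Two properties that \eqref{eq:conj} would suggest fail as well.

\begin{corollary}
Let $R$ be $\Sph_{T(n)}$ or $\Sph_{K(n)}$, with $n\geq 1$.
\begin{enumerate}
\item If $p$ is odd and $m>n$, the map $K^{[m]}(R)\to K^{[m]}(R[\omega_p])^{h\F_p^\times}$ is not an equivalence.
\item If $p=2$ and $1\leq m<n<m'$, the comparison map of spectra $K^{[m]}(R)\to K^{[m']}(R)$ is not an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $R[\omega_p]$ in the first case, and $R$ in the second, has $p$-th roots of unity. By the theorem of \cite{BMS} recalled in the introduction, $K^{[m]}(R[\omega_p])$ and $K^{[m']}(R)$ respectively have height $n+1$. So $1-|BC_p|$ is invertible on both targets, by Lemma \ref{lem:c}. It is not invertible on the sources, by the proofs of Lemma \ref{lem:criterion} and Theorem \ref{th:main}. Both maps commute with it, as they are maps of models of $\cK_m$.
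\end{proof}

\section{The $K(1)$-local sphere and its extensions}\label{sec:height1}

In this section $n=1$. We may then take $\G$ to be the multiplicative formal group over $\Z_p$ and $E=\KU_p$, with $\Z_p^\times$ acting by Adams operations. For any $m\geq1$, an element $g\in\Z_p^\times$ is $m$-admissible exactly when it has infinite order and $g\not\equiv1$ modulo $p$. For a closed subgroup $H\subset\Z_p^\times$ we write $\KU_p^{hH}$ for the continuous homotopy fixed points of \cite{DH}.

\begin{theorem}
Let $1\leq m\leq\infty$. Then $\Lambda_1K^{[m]}(\KU_p^{hH})\neq0$ if and only if $H$ is neither finite nor pro-$p$.
\end{theorem}

\begin{proof}
Let $R=\KU_p^{hH}$. If $H$ is pro-$p$, then $R$ is an algebra over $\Sph_{K(1)}[\omega_p]=\KU_p^{h(1+p\Z_p)}$ (see \cite{CSY3}), so $R[BC_p]$ is free of rank $p$. This covers all $H$ when $p=2$. If $p$ is odd and $H$ is finite, then $R$ is complex orientable, and $R[BC_p]$ is a sum of $p$ even shifts of $R$. In both cases Proposition \ref{prop:converse} applies with $j=1$.

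In the remaining case $p$ is odd, and $H$ is the product of a nontrivial group of roots of unity with an open subgroup of $1+p\Z_p$. So $H$ contains an $m$-admissible element, and Theorem \ref{th:main} applies.
\end{proof}

Thus neither half of the definition of admissibility can be omitted. When the $T(1)$-local part is present, it can be very large.

\begin{proposition}
For $p$ odd and $1\leq m\leq\infty$, the $\Z_p$-module $\pi_0\Lambda_1K^{[m]}(\Sph_{K(1)})$ contains an uncountable linearly independent family.
\end{proposition}

\begin{proof}
Let $g$ be a topological generator of $\Z_p^\times$. By \cite{HMS}, for each $\alpha\in1+p\Z_p$ there is an invertible $K(1)$-local spectrum $X_\alpha$ such that $L_{K(1)}(\KU_p\otimes X_\alpha)$ is free on a class of degree zero, on which $g$ acts by $\alpha$. Its image in $\cD$ is $B(\alpha)$. The map $\Lambda_1K^{[m]}(\Sph_{K(1)})\to Z(\pt)$ obtained in the proof of Theorem \ref{th:main} sends $[X_\alpha]$ to $\varepsilon[B(\alpha)]$.

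Choose uncountably many $\alpha$ which are distinct modulo the countable subgroup of $\Fb^\times$ generated by $\lambda$ and the roots of unity. For two of these elements $\alpha$ and $\beta$, Lemma \ref{lem:nonzero} shows that $w_\alpha(\varepsilon[B(\beta)])$ is nonzero if and only if $\alpha=\beta$. So the corresponding classes $[X_\alpha]$ are linearly independent.
\end{proof}

\section{Relation to chromatic redshift}

Our results concern the lower layers of $K^{[m]}(R)$, and are compatible with redshift. By \cite{BCSY}, the presheaf $A\mapsto L_{T(n+1)}K(\Fun(A,\cC_R))$ is a model, so that
\[ \Lambda_{n+1}K^{[m]}(R)\simeq L_{T(n+1)}K(\cC_R). \]
For $R$ as in Theorem \ref{th:main}, this ring maps to $L_{T(n+1)}K(E)$, which is nonzero by \cite{YuanRed}. So $K^{[m]}(R)$ has nonzero parts at both heights $1$ and $n+1$.

Nor is there a conflict with the positive result of \cite{BMS} for $\widehat{E(n)}$. That spectrum is obtained from $E$ by taking fixed points for a finite group. For an element of finite order, $\lambda$ is a root of unity, and the proof of Lemma \ref{lem:nonzero} no longer applies.

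Some restricted forms of the conjecture are not decided here. We do not know whether \eqref{eq:conj} holds when $m\geq n$ and $R$ has $p$-th roots of unity; this includes the case $p=2$, $m\geq n$. We also do not determine the parts $\Lambda_kK^{[m]}(\Sph_{T(n)})$ for $2\leq k\leq n$.

\end{document}
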